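\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the large deviation principle\\
for the Young diagrams of random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Houdr\'e and Ma proved that the first rows of the RSK Young diagram of a uniform
random word of length $n$ over $m$ letters have the same large deviations, at
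speed $m$, as the top eigenvalues of the GUE, provided that $m\to\infty$ and
$m=\mathrm{o}(n^{1/4})$. We give a short, self-contained proof, which works
directly with the law of the diagram and uses neither a strong approximation nor
any result on random matrices. It applies whenever $m\to\infty$ and
$m=\mathrm{o}(\sqrt n)$, and this range is shown to be optimal.
\end{abstract}

\section{Introduction and results}

Let $X_1,\ldots,X_n$ be independent letters, each uniformly distributed on the
ordered alphabet $\{1<2<\cdots<m\}$, and let
$R_1(n,m)\ge\cdots\ge R_m(n,m)\ge0$ be the row lengths of the Young diagram which
the Robinson--Schensted--Knuth (RSK) algorithm produces from the word
$X_1\cdots X_n$. In particular, $R_1(n,m)$ is the maximal length of a weakly
increasing subsequence. For fixed $m$, the fluctuations of the rows around $n/m$
are described by the spectrum of the $m\times m$ traceless GUE (\cite{TW,Jo2}).
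Fluctuations for alphabets growing with $n$ are studied in \cite{BH,DH}, and large
deviations for the companion model of random permutations in \cite{Se,DZ}.

The large deviation principle (LDP) for the first $r$ rows is due to Houdr\'e and
Ma \cite[Theorem~1.1]{HM}, who assume that $m=\mathrm{o}(n^{1/4})$. Their proof
combines three substantial results: Sakhanenko's form of the KMT approximation,
which replaces the letter counts by Brownian motions; the identity in law between
maximal Brownian functionals and the GUE spectrum; and the LDP for extreme
eigenvalues \cite{BDG}, which itself rests on the LDP for the spectral measure
\cite{BG}.

None of these is needed below. The law of the diagram is an explicit product.
Splitting off its first $r$ rows leaves a multinomial probability, the same law
for a smaller word, and an interaction term. To evaluate this term, it is enough
to know that the remaining rows follow the semicircular law outside an event of
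superexponentially small probability. That fact comes from the bounded differences
inequality, applied to the letters, and from one exact identity.

Each of these devices has a history. The product formula is the starting point of
Johansson's analysis of random words \cite{Jo2}. Splitting off the top particle is
the method of Ben Arous, Dembo and Guionnet \cite{BDG}, and related arguments for
lattice ensembles are in \cite{Jo1,Fe,DD}. (The lattice results concern the
rightmost of $m$ particles spread over $\mathrm{O}(m)$ sites. Here the particles
have a prescribed sum and are spread over a window of order $\sqrt n\gg m$.) The
exact identity is a fixed-length version of Nekrasov's equation, in the form given
by Borodin, Gorin and Guionnet \cite{BGG}; see \cite{DL} for its use in
Poissonized models. The stability of the RSK shape which follows from Greene's
theorem is known, see \cite{BL,OW}, and bounded differences are applied to
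spectral measures in \cite{GL}. What we add is that, put together, these tools
give the whole LDP, with no potential theory and in the full range of $m$.

The statement is as follows.

\begin{theorem}\label{T:main}
Let $m=m(n)\to\infty$ with $m=\mathrm{o}(\sqrt n)$, let $r\ge1$ be fixed, and set
\[
\xi_i=\frac{R_i(n,m)-n/m}{\sqrt n}.
\]
On $\LL^r=\{x\in\mathbb{R}^r: x_1\ge\cdots\ge x_r\}$, the vector
$\xi=(\xi_1,\ldots,\xi_r)$ obeys an LDP with speed $m$ and good rate function
\begin{equation}\label{E:rate}
I_r(x)=
\begin{cases}
\displaystyle 2\sum_{i=1}^r\int_2^{x_i}\sqrt{(z/2)^2-1}\,\dd z,&\text{if }x_r\ge2,\\[1ex]
+\infty,&\text{if }x_r<2.
\end{cases}
\end{equation}
In particular, whenever $x_1\ge\cdots\ge x_r\ge2$,
\begin{equation}\label{E:right}
\lim_{n\to\infty}\frac1m\log\PP(\xi_1\ge x_1,\ldots,\xi_r\ge x_r)=-I_r(x_1,\ldots,x_r),
\end{equation}
and, whenever $x<2$ and $1\le i\le r$,
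\begin{equation}\label{E:left}
\lim_{n\to\infty}\frac1m\log\PP(\xi_i\le x)=-\infty.
\end{equation}
\end{theorem}

\begin{remark}
(i) Theorem~\ref{T:main} contains Theorem~1.1 of \cite{HM}. The extension to
$m=\mathrm{o}(\sqrt n)$ was suggested in Remark~1.1(ii) there. The further results
of \cite{HM}, on the speed $m^2$, on non-uniform letters and on non-asymptotic
tail bounds, are not treated here.

(ii) Apart from Stirling's formula and standard facts on weak convergence and
Stieltjes transforms, the proof quotes three classical results: formula
\eqref{E:law}, Greene's theorem and the bounded differences inequality. Each is
stated where it is used.
\end{remark}

The growth condition cannot be weakened.

\begin{proposition}\label{P:sharp}
If $\limsup_{n\to\infty}m(n)/\sqrt n>0$, then \eqref{E:right} fails for $r=1$ and
all sufficiently large $x_1$.
\end{proposition}

\section{Proof of Theorem \ref{T:main}}

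In this section and in the Appendix, limits are taken along an arbitrary sequence
of pairs $(n,m)$ such that
\begin{equation}\label{E:regime}
m\to\infty\qquad\text{and}\qquad \eps:=m/\sqrt n\to0,
\end{equation}
and the theorem is proved along every such sequence. We may assume that $m\ge2r$
and $\eps\le1$.

Let $\YY_{n,m}$ be the set of integer vectors $\lambda_1\ge\cdots\ge\lambda_m\ge0$
with sum $n$, let $\PP_{n,m}$ be the law of the shape on $\YY_{n,m}$, and put
$\ell_i=\lambda_i+m-i$. RSK is a bijection between the words of shape $\lambda$
and the pairs made of a standard tableau and a semistandard tableau of that shape,
the latter with entries at most $m$. Counting these by the formulas of Frobenius
and Weyl gives (see \cite{Fu,Jo2})
\begin{equation}\label{E:law}
\PP_{n,m}(\lambda)=\frac{n!}{m^n}\prod_{i=1}^m
\frac{\prod_{j>i}(\ell_i-\ell_j)^2}{\ell_i!\,(m-i)!}.
\end{equation}
For $\lambda\in\YY_{n,m}$, write
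\[
\xi_i(\lambda)=\frac{\lambda_i-n/m}{\sqrt n},\qquad
\mu_\lambda=\frac1m\sum_{i=1}^m\delta_{\xi_i(\lambda)},
\]
and note that $\mu_\lambda$ has mean zero. Let $\sigma$ be the semicircular law,
with density $\sqrt{4-t^2}/(2\pi)$ on $[-2,2]$. Lemma~\ref{L:semi} of the Appendix
provides sets $\GG_{n,m}\subset\YY_{n,m}$, of probability at least
$1-4m\exp(-m^{3/2}/16)$, such that $\mu_\lambda\to\sigma$ weakly for every choice
of diagrams $\lambda\in\GG_{n,m}$.

We now split off the first $r$ rows. For integers $k_1\ge\cdots\ge k_r\ge0$ with
sum at most $n$, let
\[
p(k)=\PP_{n,m}(\lambda_1=k_1,\ldots,\lambda_r=k_r),\qquad
n'=n-\sum_{i=1}^rk_i,\qquad m'=m-r.
\]
The diagrams in this event are the $\lambda=(k,\nu)$ with $\nu\in\YY_{n',m'}$ and
$\nu_1\le k_r$. The factors with $i>r$ in \eqref{E:law} are exactly those of the
product for $\PP_{n',m'}(\nu)$. Therefore
\begin{equation}\label{E:split}
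p(k)=b(k)\,c(k)\,\EE_{n',m'}\bigl[D(\nu);\ \nu_1\le k_r\bigr],
\end{equation}
where, with $d_{ij}=(\ell_i-\ell_j)/\sqrt n>0$ for $i<j$,
\[
b(k)=\frac{n!}{k_1!\cdots k_r!\,n'!}\,\frac{(m')^{n'}}{m^n},\qquad
c(k)=\prod_{i=1}^r\frac{k_i!\,n^{m-i}}{\ell_i!\,(m-i)!},\qquad
D(\nu)=\prod_{i=1}^r\prod_{j=i+1}^m d_{ij}^2 .
\]
Here $b(k)$ is the multinomial probability that the letters $1,\ldots,r$ occur
$k_1,\ldots,k_r$ times. A first consequence of \eqref{E:split} is exponential
tightness.

\begin{lemma}\label{L:tight}
For $L\ge20$, we have $\PP_{n,m}(\xi_1\ge L)\le \ee^{-m(L/2-1)}$.
\end{lemma}

\begin{proof}
Take $r=1$ and $x=(k-n/m)/\sqrt n\ge L$. The numbers $d_{12},\ldots,d_{1m}$ have
average $mx/(m-1)+\eps/2\le3x$, so $D(\nu)\le(3x)^{2m}$ by the
arithmetic--geometric mean inequality. Since $k\ge n/m$, we also have
$c(k)\le m^{m-1}/(m-1)!\le\ee^m$. As $9\ee x^2\le\ee^{x/2}$ for $x\ge20$, it
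follows that $p(k)\le b(k)\ee^{mx/2}\le\ee^{-mL/2}b(k)\ee^{mx}$. Now sum over $k$,
using $mx=\eps(k-n/m)$ and
\[
\sum_{k=0}^n b(k)\ee^{\eps(k-n/m)}
=\Bigl(1+\frac{\ee^\eps-1}{m}\Bigr)^n\ee^{-\eps n/m}
\le\exp\Bigl(\frac nm(\ee^\eps-1-\eps)\Bigr)\le\ee^{n\eps^2/m}=\ee^m.\qedhere
\]
\end{proof}

The rate function will appear through $U(x)=\int\log(x-t)\,\sigma(\dd t)$,
$x\ge2$. Put $x=2\cosh s$ with $s\ge0$, and $t=2\cos\theta$. Then $\sigma$ becomes
$\pi^{-1}(1-\cos2\theta)\,\dd\theta$ on $[0,\pi]$, and
$\log(x-t)=s-2\sum_{j\ge1}\ee^{-js}\cos(j\theta)/j$ in $L^2[0,\pi]$. Hence
$U(x)=s+\ee^{-2s}/2$, and
\begin{equation}\label{E:U}
\frac{x^2}2-1-2U(x)=\sinh2s-2s=2\int_2^x\sqrt{(z/2)^2-1}\,\dd z .
\end{equation}
The next lemma estimates the factors in \eqref{E:split}.

\begin{lemma}\label{L:local}
Let $k$ vary with $(n,m)$ so that $(k_i-n/m)/\sqrt n\to x_i\in\mathbb{R}$ for
$1\le i\le r$.
\begin{enumerate}
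\item[\textup{(i)}] $n^{r/2}b(k)c(k)=\exp\bigl(m\sum_{i=1}^r(1-x_i^2/2)+\mathrm{o}(m)\bigr)$.
\item[\textup{(ii)}] $D(\nu)\le\ee^{\mathrm{O}(m)}$, uniformly over $\nu\in\YY_{n',m'}$
with $\nu_1\le k_r$.
\item[\textup{(iii)}] Given a sequence of diagrams $\nu\in\GG_{n',m'}$ with
$\nu_1\le k_r$, we have $x_r\ge2$ and
\[
\frac1m\log D(\nu)\le2\sum_{i=1}^rU(x_i)+\mathrm{o}(1).
\]
Equality holds if the $d_{ij}$ occurring in $D(\nu)$ are all at least some fixed
$\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h(u,v)=u\log(u/v)-u+v$, which equals $(1+\mathrm{o}(1))(u-v)^2/(2v)$ as
$u/v\to1$. By \eqref{E:regime}, $k_i\sim n/m\to\infty$ and $n'\sim n$, so
Stirling's formula gives
\[
n^{r/2}b(k)\sim\Bigl(\frac m{2\pi}\Bigr)^{r/2}
\exp\Bigl(-\sum_{i=1}^rh(k_i,n/m)-h(n',nm'/m)\Bigr).
\]
Here $h(k_i,n/m)=mx_i^2/2+\mathrm{o}(m)$ and $h(n',nm'/m)=\mathrm{O}(1)$. Next,
$\ell_i!/k_i!$ is a product of $m-i$ numbers of the form
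$(1+\mathrm{O}(\eps))n/m$. The $i$th factor of $c(k)$ is therefore
$\ee^{\mathrm{o}(m)}m^{m-i}/(m-i)!=\ee^{m+\mathrm{o}(m)}$.

(ii) The pairs $(n',m')$ satisfy \eqref{E:regime}, and
$n'/m'=n/m+\mathrm{O}(\sqrt n/m)$. Thus, uniformly in $\nu$, $i\le r$ and
$1\le j\le m'$,
\begin{equation}\label{E:gaps}
d_{i,r+j}=\frac{k_i-\nu_j}{\sqrt n}+\mathrm{O}(\eps)
=x_i-\sqrt{n'/n}\,\xi_j(\nu)+\mathrm{o}(1),
\end{equation}
where $\xi_j(\nu)=(\nu_j-n'/m')/\sqrt{n'}$. So
$\rho_i=\frac1{m'}\sum_{j=1}^{m'}\delta_{d_{i,r+j}}$ is a probability measure on
$(0,\infty)$ with mean $x_i+\mathrm{o}(1)$. The finitely many $d_{ij}$ with
$i<j\le r$ are bounded above, whence
\begin{equation}\label{E:D}
\frac1m\log D(\nu)\le\frac{2m'}m\sum_{i=1}^r\int\log u\,\rho_i(\dd u)+\mathrm{o}(1).
\end{equation}
Since $\log u\le u$, (ii) follows.

(iii) By \eqref{E:gaps} and Lemma~\ref{L:semi}, $\rho_i$ converges weakly to the
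image of $\sigma$ under $t\mapsto x_i-t$. This limit must be carried by
$[0,\infty)$, so $x_i\ge2$. The function $u-\log u$, given the value $+\infty$ at
$0$, is non-negative and lower semicontinuous on $[0,\infty)$. By the portmanteau
theorem,
\[
\liminf\int(u-\log u)\,\rho_i(\dd u)\ge x_i-U(x_i).
\]
As the mean of $\rho_i$ tends to $x_i$, this says that
$\limsup\int\log u\,\rho_i(\dd u)\le U(x_i)$, and \eqref{E:D} gives the
inequality. If the $d_{ij}$ are at least $\eta$, then \eqref{E:D} is an equality.
Moreover, $\log u$ is continuous and bounded below on $[\eta,\infty)$, so the
portmanteau theorem also gives $\liminf\int\log u\,\rho_i(\dd u)\ge U(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\bar k=((k_i-n/m)/\sqrt n)_{1\le i\le r}$, so that $p(k)=\PP(\xi=\bar k)$.

\emph{Upper bound.} Let first $F\subset\LL^r$ be compact. We may assume that
$\limsup m^{-1}\log\PP(\xi\in F)$ is finite and, passing to a subsequence, that it
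is a limit. The set $F$ contains $\mathrm{O}(n^{r/2})$ points $\bar k$. Choosing
the most likely one gives $\PP(\xi\in F)\le Cn^{r/2}p(k)$, for a constant $C$, and
along a further subsequence $\bar k\to x\in F$. By Lemma~\ref{L:local}(i), (ii)
and Lemma~\ref{L:semi}, the diagrams $\nu\notin\GG_{n',m'}$ in \eqref{E:split}
contribute at most $\exp(\mathrm{O}(m)-m^{3/2}/16)$ to $n^{r/2}p(k)$, which is
negligible at speed $m$. So there eventually exist diagrams $\nu\in\GG_{n',m'}$
with $\nu_1\le k_r$. Apply Lemma~\ref{L:local}(iii) to one of them maximizing
$D(\nu)$. Together with (i) and \eqref{E:U}, this gives $x_r\ge2$ and
\[
\limsup\frac1m\log\PP(\xi\in F)\le\sum_{i=1}^r\Bigl(1-\frac{x_i^2}2+2U(x_i)\Bigr)
=-I_r(x)\le-\inf_FI_r .
\]
Next, $\sum_{i=1}^m\xi_i=0$ implies that $\xi_1\ge0$ and
$(r-1)\xi_1+(m-r+1)\xi_r\ge0$, so that $\xi_r\ge-\xi_1$. Hence $\xi\in[-L,L]^r$
whenever $\xi_1<L$. For a closed set $F$, apply the above to $F\cap[-L,L]^r$, use
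Lemma~\ref{L:tight}, and let $L\to\infty$.

\emph{Lower bound.} Let $Q$ be a compact cube with non-empty interior, contained in
$W=\{x:x_1>\cdots>x_r>2\}$. It eventually contains at least $n^{r/2}/C$ points
$\bar k$, for a constant $C$. Choosing the least likely one gives
$\PP(\xi\in Q)\ge n^{r/2}p(k)/C$. Pass to a subsequence which realizes
$\liminf m^{-1}\log\PP(\xi\in Q)$ and along which $\bar k\to x\in Q$. Fix
$y\in(2,x_r)$, and let
\[
\mathcal{H}=\{\nu\in\GG_{n',m'}:\xi_1(\nu)<y\}.
\]
Since $I_1(y)>0$, the upper bound for one row, applied along $(n',m')$, and
Lemma~\ref{L:semi} show that $\PP_{n',m'}(\mathcal{H})\to1$. As in \eqref{E:gaps},
$k_r-\nu_1\ge(x_r-y+\mathrm{o}(1))\sqrt n$ uniformly on $\mathcal{H}$, while
$d_{ij}\to x_i-x_j>0$ for $i<j\le r$. So on $\mathcal{H}$ we eventually have
$\nu_1\le k_r$, and the $d_{ij}$ occurring in $D(\nu)$ are bounded away from zero.
Restrict the expectation in \eqref{E:split} to $\mathcal{H}$, and apply
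Lemma~\ref{L:local}(i), (iii) to a diagram $\nu\in\mathcal{H}$ minimizing
$D(\nu)$. This gives
\[
\liminf\frac1m\log\PP(\xi\in Q)\ge-I_r(x)\ge-\max_QI_r .
\]
Now $I_r$ is continuous on the closed set $\{I_r<\infty\}$, in which $W$ is dense.
So if $O\subset\LL^r$ is open and $\inf_OI_r<\infty$, there are cubes
$Q\subset O\cap W$ with $\max_QI_r$ arbitrarily close to $\inf_OI_r$. The lower
bound follows.

The rate function is good because, in addition, $I_r(x)\to\infty$ as
$x_1\to\infty$. If $x_1\ge\cdots\ge x_r\ge2$, then $I_r$ has infimum $I_r(x)$ both
on the closed set $\{y\in\LL^r:y_i\ge x_i\text{ for all }i\}$ and on the open set
$\{y\in\LL^r:y_i>x_i\text{ for all }i\}$, which gives \eqref{E:right}. Finally,
for $x<2$, $I_r$ is infinite on the closed set $\{y\in\LL^r:y_i\le x\}$, which
gives \eqref{E:left}.
\end{proof}

\section{Proof of Proposition \ref{P:sharp}}

Work along a subsequence on which $m\ge c\sqrt n$, with $c>0$. Given $x\ge2$, let
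$y=x+1/c$ and $k=\lceil y\sqrt n\rceil$, so that $R_1(n,m)\ge k$ implies
$\xi_1\ge x$. Write $X_j=\lceil mT_j\rceil$, with $T_1,\ldots,T_n$ independent and
uniform on $(0,1]$, and consider $k$ consecutive blocks of $\lfloor n/k\rfloor$
positions. If, for each $i\le k$, the $i$th block contains a position $j$ with
$T_j\in((i-1)/k,i/k]$, then $R_1(n,m)\ge k$. By independence,
$\PP(\xi_1\ge x)\ge(1-(1-1/k)^{\lfloor n/k\rfloor})^k$, and so
\[
\liminf\frac1m\log\PP(\xi_1\ge x)\ge\frac yc\log\bigl(1-\ee^{-1/y^2}\bigr)
\]
along the subsequence. As $x\to\infty$, the right-hand side is equivalent to
$-(2/c)x\log x$, whereas $-I_1(x)\sim-x^2/2$. Hence \eqref{E:right} fails for
large $x$.\qed

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: The semicircular law for the shape of the diagrams}

It remains to construct the sets $\GG_{n,m}$. From Section~2, only the notation
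and formula \eqref{E:law} are used.

\begin{lemma}\label{L:semi}
There are sets $\GG_{n,m}\subset\YY_{n,m}$ with
$\PP_{n,m}(\GG_{n,m})\ge1-4m\exp(-m^{3/2}/16)$ such that, under \eqref{E:regime},
$\mu_\lambda\to\sigma$ weakly for every choice of diagrams $\lambda\in\GG_{n,m}$.
\end{lemma}

\begin{proof}
Fix $\zeta=\ii y$ with $y\ge1$, and let
$g=g_\lambda(\zeta)=\int(\zeta-t)^{-1}\mu_\lambda(\dd t)$, so that $|g|\le1$. We
show that $g$ is concentrated, and then find its mean.

\emph{Concentration.} By Greene's theorem \cite{Gr}, $V_k=\lambda_1+\cdots+\lambda_k$
is the largest total length of $k$ disjoint weakly increasing subsequences of the
word. Changing one letter therefore changes each $V_k$ by at most $1$. The same is
then true, for every real $s$, of
\[
\sum_{i=1}^m(\lambda_i-s)^+=\max_{0\le k\le m}(V_k-ks).
\]
After rescaling, $\int(t-s)^+\mu_\lambda(\dd t)$ changes by at most $1/(m\sqrt n)$.
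Since
\[
\frac1{\zeta-t}=\int_{\mathbb{R}}\frac{2(t-s)^+}{(\zeta-s)^3}\,\dd s
\qquad\text{and}\qquad
\int_{\mathbb{R}}\frac{2\,\dd s}{|\zeta-s|^3}=\frac4{y^2}\le4,
\]
$g$ changes by at most $4/(m\sqrt n)$. The bounded differences inequality
\cite{Mc} states that a real function $Z$ of $n$ independent variables, which
changes by at most $\delta$ when one of them is changed, satisfies
$\PP(|Z-\EE Z|\ge u)\le2\exp(-2u^2/(n\delta^2))$ for $u>0$. Applied to the real
and imaginary parts of $g$, it gives
\begin{equation}\label{E:conc}
\PP(|g-\EE g|\ge u)\le4\exp(-m^2u^2/16).
\end{equation}

\emph{An exact identity.} Let $\lambda^-$ be the shape of $X_1\cdots X_{n-1}$,
which is $\lambda$ with one box removed, and let
$\Pi_\lambda(z)=\prod_{i=1}^m\bigl(1-1/(z-\ell_i)\bigr)$. We claim that
\begin{equation}\label{E:loop}
z\,\EE\bigl[\Pi_\lambda(z)-1\bigr]
+\frac nm\,\EE\Bigl[\frac1{\Pi_{\lambda^-}(z)}-1\Bigr]+m=0 .
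\end{equation}
The left-hand side is a rational function vanishing at infinity, so it suffices to
show that it has no pole. The poles of $z\Pi_\lambda(z)$ are simple and correspond
to the boxes which can be removed from $\lambda$. For $\nu\in\YY_{n-1,m}$, the
poles of $1/\Pi_\nu(z)$ are simple and correspond to the boxes which can be added
to one of the $m$ rows of $\nu$. Both families are thus indexed by the pairs
$(\nu,\lambda)$ in which $\lambda$ is $\nu$ with a box added, say in row $i$. For
such a pair, with $\ell$ associated with $\lambda$, both poles are at $z=\ell_i$,
and the respective residues are $-\ell_i/A$ and $A$, where
\[
A=\prod_{j\ne i}\frac{\ell_i-\ell_j}{\ell_i-1-\ell_j}.
\]
By \eqref{E:law}, $\ell_i\,\PP_{n,m}(\lambda)=(n/m)A^2\,\PP_{n-1,m}(\nu)$. The two
contributions therefore cancel, which proves \eqref{E:loop}.

\emph{The mean.} Take $z=n/m+\sqrt n\,\zeta$, which is at distance at least
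$\sqrt n$ from the real line. Then
$\sqrt n/(z-\ell_i)=1/(\zeta-\xi_i)+\mathrm{O}(\eps)$, and so, uniformly over all
words,
\[
\Pi:=\Pi_\lambda(z)=1-\eps g+\mathrm{O}(\eps^2).
\]
If the last box lies in row $i$, then
$\Pi/\Pi_{\lambda^-}(z)=1-(z-\ell_i)^{-2}$, so that
$1/\Pi_{\lambda^-}(z)=1/\Pi+\mathrm{O}(1/n)$. Dividing \eqref{E:loop} by $m$ now
gives
\[
0=\EE\Bigl[\frac{(\Pi-1)^2}{\eps^2\,\Pi}+\zeta\,\frac{\Pi-1}{\eps}+1\Bigr]
+\mathrm{O}(m^{-2})
=\EE\bigl[g^2-\zeta g+1\bigr]+\mathrm{o}(1).
\]
By \eqref{E:conc}, $\EE g^2-(\EE g)^2\to0$. Every limit point of $\EE g$ is thus a
root of $w^2-\zeta w+1$ of modulus at most $1$. There is only one such root,
namely $\ii(y-\sqrt{y^2+4})/2=\int(\zeta-t)^{-1}\sigma(\dd t)$, and so $\EE g$
converges to it.

\emph{Conclusion.} Let $\zeta_j=\ii(1+1/j)$, and let $\GG_{n,m}$ be the set of
diagrams for which $g_\lambda(\zeta_j)$ is within $m^{-1/4}$ of its mean, for
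$j=1,\ldots,m$. The bound on its probability follows from \eqref{E:conc}. For a
sequence of diagrams $\lambda\in\GG_{n,m}$, the Stieltjes transform of any vague
limit point of $\mu_\lambda$ agrees with that of $\sigma$ at every $\zeta_j$, and
hence, by analyticity, on the upper half-plane. So $\sigma$ is the only limit
point. As it is a probability measure, the convergence is weak.
\end{proof}

\end{document}
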